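\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\Hh}{\mathbf H}
\newcommand{\Ii}{\mathbf I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{Counting harmonic functions with entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 31C20, 82B43}
\keywords{Harmonic functions, percolation, stationary environment, entropy, Cram\'er--Rao inequality}

\begin{document}

\begin{abstract}
Benjamini, Duminil-Copin, Kozma and Yadin showed that the harmonic functions of at most linear growth on the supercritical percolation cluster of $\Z^d$ form a space of dimension $d+1$. They also showed that sublinear harmonic functions are constant on every diffusive stationary environment of polynomial growth. We give short proofs of both theorems by inserting test functions into the variational inequality for mutual information. The upper bound on the dimension is read off from the coefficient in the entropy estimate $H_n\le\frac d2\log n+C$. It needs no heat kernel estimate, Poincar\'e inequality, invariance principle or corrector, and it holds for every translation-invariant percolation. As in the original proof, the matching lower bound is the previously known existence of the corrector.
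\end{abstract}

\maketitle

\section{Introduction}

Slow volume growth leaves room for few harmonic functions. On a complete manifold with nonnegative Ricci curvature and volume growth $O(r^d)$, Li and Tam \cite{LT} proved that those of at most linear growth span a space of dimension at most $d+1$. Colding and Minicozzi \cite{CM} obtained finite dimensionality for every polynomial growth rate, and Kleiner \cite{Kl} carried their method over to groups.

Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} took up these questions for random graphs. Their principal example is Bernoulli bond percolation on $\Z^d$ with parameter $p>p_c(d)$. Write $\P_p$ for its law and $\omega$ for its unique infinite cluster. A function on $\omega$ is harmonic if its value at each vertex is the average of its values at the neighbors in $\omega$.

\begin{theorem}[{\cite[Theorems 1 and 5]{BDKY}}]\label{thm:perc}
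Let $d\ge2$ and $p>p_c(d)$. Almost surely, the harmonic functions of at most linear growth on $\omega$ form a vector space of dimension $d+1$, and the sublinear ones are constant. Growth may be measured in either the Euclidean distance or the graph distance of $\omega$.
\end{theorem}

That the dimension is at least $d+1$ was already known from the construction of the corrector \cite{SS,BB,MP,BP}. We quote this fact, as \cite{BDKY} does. The problem is to show that there are no further functions.

The solution in \cite{BDKY} is to rescale a harmonic function and take a limit. Compactness comes from Barlow's Poincar\'e inequality and Gaussian bounds \cite{Ba}, an entropy bound on gradients, and the multiparameter ergodic theorem. The quenched invariance principle shows that the limit is linear. A corrected linear function is then subtracted, and entropy is used again on the remainder. Sapozhnikov \cite{Sa} follows this route for correlated models. Armstrong and Dario \cite{AD} gave another proof, which covers all polynomial growth rates, by developing quantitative homogenization on the cluster.

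We show that the entropy bound alone is enough to count the functions. The only property of $\P_p$ that enters the count is translation invariance.

\subsection*{Stationary environments}
We use the framework of \cite{BDKY}. An \emph{environment} is a random triple $(P,V,\rho)$, where $P$ is an irreducible transition matrix on a countable set $V$ and $\rho\in V$. Let $(X_n)$ be the chain started at $\rho$. Reversibility is not assumed.

\begin{definition}
The environment is \emph{stationary} if $(P,V,X_1)$ and $(P,V,\rho)$ are equal in law, up to isomorphism of rooted Markov chains.
\end{definition}

Let $|x|$ be the least $n$ for which $P^n(\rho,x)>0$. We also allow a second convention: if $V\subset\Z^d$, $\rho=0$, the steps are nearest-neighbor, and stationarity holds with translations as the isomorphisms, then $|x|$ may be the $\ell^1$ norm. Theorems \ref{thm:sub} and \ref{thm:dim} and their proofs apply to both conventions. In each, $|X_n|\le n$, we have $|x|\ge1$ for $x\ne\rho$, and moving the root changes $|\cdot|$ by a bounded amount.

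A function $h$ is \emph{harmonic} if $Ph=h$. It has \emph{at most linear growth} if $h(x)=O(1+|x|)$, and it is \emph{sublinear} if $h(x)=o(|x|)$ as $|x|\to\infty$.

\subsection*{Sublinear functions}
The standing hypotheses are polynomial growth and at most diffusive displacement. That is, there are constants $C,d<\infty$ such that
\begin{equation}\label{eq:hyp}
\E\,\#\{x\in V:|x|\le n\}\le Cn^d
\quad\text{and}\quad
\E|X_n|^2\le Cn\qquad\text{for all }n\ge1,
\end{equation}
where $\E$ averages over the environment and the walk. The general Liouville theorem of \cite{BDKY} reads as follows.

\begin{theorem}[{\cite[Theorem 3]{BDKY}}]\label{thm:sub}
In a stationary environment satisfying \eqref{eq:hyp}, almost surely every sublinear harmonic function is constant.
\end{theorem}

The entropy method behind it goes back to Avez \cite{Av}, Derriennic \cite{De}, and Kaimanovich and Vershik \cite{KV}. It was made quantitative by Erschler and Karlsson \cite{EK} and extended to stationary graphs by Benjamini and Curien \cite{BC}. For simple random walk, Ganguly, Lee and Peres \cite{GLP} later removed the displacement hypothesis.

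Our proof of Theorem \ref{thm:sub} keeps the entropy increments and the use of Fatou's lemma from \cite{BDKY}. One test function replaces their auxiliary distance between measures, its comparison with entropy, and the Cauchy--Schwarz steps. The saving here is modest. The main gain is that a second test function gives the dimension.

\subsection*{Functions of linear growth}
The upper bound in Theorem \ref{thm:perc} is a special case of the next statement.

\begin{theorem}\label{thm:dim}
Consider a stationary environment satisfying \eqref{eq:hyp} and
\begin{equation}\label{eq:third}
\E|X_n|^3=o(n^2).
\end{equation}
Almost surely, its space of harmonic functions of at most linear growth has dimension at most $d+1$.
\end{theorem}

Condition \eqref{eq:third} is mild, since \eqref{eq:hyp} already gives $\E|X_n|^3\le Cn^2$. For percolation, one short computation verifies both conditions.

The closest earlier result is due to Eberhard and Manners \cite{EM}. Adapting ideas of Ozawa \cite{Oz}, they use entropy to obtain the sharp bound $d+1$ for \emph{Lipschitz} harmonic functions on a \emph{vertex-transitive} graph. They remark, without pursuing it, that their strategy appears applicable to stationary graphs. The principle that twice the coefficient of $\log n$ in the entropy bounds the dimension modulo constants is thus already in their work. Their proof uses the Lipschitz bound to build, along an ultrafilter, an inner product that does not depend on the root. It then applies an entropy estimate that is the same at every vertex. Neither step transfers directly to $\omega$, which for $p<1$ carries no nonconstant Lipschitz harmonic function \cite{BCD}. We stay at one root instead, compare two distant times, and let Gram determinants telescope. Following Gram determinants across scales is a device from the Colding--Minicozzi circle of ideas; see \cite{Li,Kl} and \cite[Section 3]{BDKY}.

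\subsection*{Organization}
Section \ref{sec:entropy} contains two standard facts about mutual information, with proofs, and the proof of Theorem \ref{thm:sub}. Theorem \ref{thm:dim} is proved in Section \ref{sec:count} and Theorem \ref{thm:perc} in Section \ref{sec:perc}. Section \ref{sec:open} lists two questions.

\subsection*{Notation}
We write $\Ee$ for expectation over the walk in a fixed environment, and $(X'_n)$ for an independent copy of the walk in that environment, also started at $\rho$. Under \eqref{eq:hyp} balls are almost surely finite, so every quenched expectation below is a finite sum. The Euclidean norm and the associated operator norm are denoted by $\|\cdot\|$. For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite.

\section{The entropy argument in variational form}\label{sec:entropy}

For $1\le m<n$, the quenched entropy of $X_n$ and the quenched mutual information of $X_m$ and $X_n$ are
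\[
\Hh_n=\Hh_n(P,V,\rho)=-\Ee\log P^n(\rho,X_n),
\qquad
\Ii_{m,n}=\Ee\log\frac{P^{n-m}(X_m,X_n)}{P^n(\rho,X_n)}.
\]
Put $H_n=\E\Hh_n$. We first bound the information from above.

\begin{lemma}\label{lem:info}
In a stationary environment satisfying \eqref{eq:hyp}, for every $m\ge1$,
\[
\liminf_{n\to\infty}\ \frac{2n}{m}\,\E\Ii_{m,n}\le d.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
\Hh_n-\frac{\Ee|X_n|}{\sqrt n}
=\Ee\log\frac{e^{-|X_n|/\sqrt n}}{P^n(\rho,X_n)}
\le\log\sum_{x\in V}e^{-|x|/\sqrt n}.
\]
By \eqref{eq:hyp}, the last sum has mean at most $\sum_{j\ge1}e^{1-j}C(j\sqrt n)^d=O(n^{d/2})$, and $\E|X_n|\le\sqrt{Cn}$. A second use of Jensen's inequality gives
\begin{equation}\label{eq:H}
H_n\le\tfrac d2\log n+O(1).
\end{equation}
Next, $\Ii_{m,n}=\Hh_n-\Ee\,\Hh_{n-m}(P,V,X_m)$, so stationarity gives $\E\Ii_{m,n}=H_n-H_{n-m}$. If the lemma failed, there would be $d'>d$ with $H_{jm}-H_{(j-1)m}\ge d'/(2j)$ for all large $j$. Summing over $j$ contradicts \eqref{eq:H}.
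\end{proof}

Lower bounds will come from the easy half of the Gibbs, or Donsker--Varadhan, variational principle.

\begin{lemma}\label{lem:var}
For every $w\colon V\times V\to(0,\infty)$,
\[
\Ee\log w(X_m,X_n)\le\Ii_{m,n}+\Ee\,w(X_m,X'_n)-1.
\]
In particular, taking $w=1$, we have $\Ii_{m,n}\ge0$.
\end{lemma}

\begin{proof}
Apply $\log u\le u-1$ to $u=w(X_m,X_n)P^n(\rho,X_n)/P^{n-m}(X_m,X_n)$, and note that $\Ee u\le\sum_{x,y}P^m(\rho,x)P^n(\rho,y)w(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma \ref{lem:info}, \eqref{eq:hyp} and Fatou's lemma, almost every environment has the following property. For every $m$ there is $K<\infty$ such that
\begin{equation}\label{eq:good}
n\Ii_{m,n}+\frac1n\Ee|X_n|^2\le K\qquad\text{for infinitely many }n.
\end{equation}
In such an environment, let $h$ be sublinear and harmonic with $h(\rho)=0$, and put $q_n=\Ee h(X_n)^2$. Fix $m\ge1$ and $\lambda>0$, and let $g(x,y)=\lambda h(x)h(y)/n$. Since $h(X_n)$ is a martingale with mean zero,
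\[
\Ee g(X_m,X_n)=\frac{\lambda q_m}n,\qquad
\Ee g(X_m,X'_n)=0,\qquad
\Ee g(X_m,X'_n)^2=\frac{\lambda^2q_mq_n}{n^2}.
\]
For large $n$, sublinearity gives $|g(x,y)|\le1$ whenever $|x|\le m$ and $|y|\le n$, and there $e^g\le1+g+g^2$. Lemma \ref{lem:var} with $w=e^g$ therefore yields
\[
\lambda q_m\le n\Ii_{m,n}+\lambda^2q_m\,\frac{q_n}n.
\]
For each $\varepsilon>0$ we have $h(x)^2\le\varepsilon|x|^2+C_\varepsilon$, so $q_n/n\to0$ along the times in \eqref{eq:good}. Thus $\lambda q_m\le K$ for every $\lambda$, which forces $q_m=0$. As $m$ is arbitrary and the chain is irreducible, $h=0$.
\end{proof}

\section{Counting linearly growing harmonic functions}\label{sec:count}

Let $F\colon V\to\R^k$ have harmonic coordinates and satisfy $F(\rho)=0$. Its Gram matrix at time $n$ is
\[
Q_n=\Ee\bigl[F(X_n)F(X_n)^{\mathsf T}\bigr].
\]
Since $F(X_n)$ is a martingale, $Q_n\succeq Q_m$ for $n\ge m$.

\subsection*{Proof outline}
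For $n$ much larger than $m$, an inequality of Cram\'er--Rao type bounds $\tr(Q_n^{-1}Q_m)$ by roughly $2\Ii_{m,n}$. Lemma \ref{lem:info} bounds this in turn by about $dm/n$. If $Q_n$ were proportional to $n$, the trace would be $km/n$, and $k\le d$ would follow. In general the discrepancy is controlled by an increment of $\log\det(Q_n/n)$. These increments telescope, and linear growth makes their sum negligible.

The test function is chosen to preserve the sharp constant. Its logarithm is the function $\log(1+u+u^2/2)$ used by Catoni \cite{Ca} in mean estimation.

\begin{lemma}\label{lem:CR}
Let $m<n$ and suppose that $Q_m\succeq\Id$. Then for every $s$ with $0\le s\le\tr(Q_n^{-1}Q_m)$,
\[
s\le2\Ii_{m,n}+s^3\,\Ee\bigl[\|F(X_m)\|^3\|F(X_n)\|^3\bigr].
\]
\end{lemma}

\begin{proof}
Put $t=\tr(Q_n^{-1}Q_m)$ and $g(x,y)=\frac st\langle F(x),Q_n^{-1}F(y)\rangle$. Since $t\ge\tr Q_n^{-1}\ge\|Q_n^{-1}\|$, we have $|g(x,y)|\le s\|F(x)\|\|F(y)\|$. By the martingale property and independence,
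\[
\Ee g(X_m,X_n)=s,\qquad
\Ee g(X_m,X'_n)=0,\qquad
\Ee g(X_m,X'_n)^2=\frac{s^2}{t}\le s.
\]
For all real $u$, the number $1+u+u^2/2$ is positive and
\[
\log(1+u+u^2/2)\ge u-|u|^3/6.
\]
Indeed, $u-\log(1+u+u^2/2)$ vanishes at $0$, and its derivative $u^2/(2+2u+u^2)$ is nonnegative everywhere and at most $u^2/2$ for $u\ge0$. Lemma \ref{lem:var} with $w=1+g+g^2/2$ now gives
\[
s-\tfrac16\Ee|g(X_m,X_n)|^3\le\Ii_{m,n}+\tfrac s2,
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $k\ge1$, and suppose that the dimension is at least $k+1$ with positive probability. We must show that $k\le d$. This event is a projection of a Borel set, hence measurable for the completed law, and it does not depend on the root. Conditioning on it therefore preserves stationarity. It also preserves \eqref{eq:hyp} and \eqref{eq:third}, with the same $d$. So we may assume that the event has probability one.

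\smallskip
\emph{Step 1: choice of times.}
By Lemma \ref{lem:info} and \eqref{eq:third}, we can choose deterministic times $1=n_1<n_2<\cdots$ inductively so that the random variables
\[
J_r=\frac{2n_{r+1}}{n_r}\,\Ii_{n_r,n_{r+1}},
\qquad
\varepsilon_r=\frac{n_r^5}{n_{r+1}^2}\,\Ee|X_{n_{r+1}}|^3
\]
satisfy $\E J_r\le d+1/r$ and $\E\varepsilon_r\le2^{-r}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:BC}
J_r\le r^2,\qquad \varepsilon_r\le r^22^{-r},\qquad \Ee|X_{n_r}|^2\le r^2n_r
\qquad\text{for all large }r.
\end{equation}
By Fatou's lemma, $Z=\liminf_{R\to\infty}\frac1R\sum_{r\le R}J_r$ has mean at most $d$. It therefore suffices to prove that $k\le Z$ almost surely.

\smallskip
\emph{Step 2: consecutive times.}
Fix an environment in which \eqref{eq:BC} holds and the dimension is at least $k+1$. Take as the coordinates of $F$ any $k$ linearly independent harmonic functions of at most linear growth that vanish at $\rho$. The kernels of the matrices $Q_n$ decrease with $n$. If $v$ lies in all of them, then $\langle v,F\rangle=0$ on $V$ by irreducibility, so $v=0$. Hence, after multiplying $F$ by a constant, $Q_n\succeq\Id$ for all large $n$. Choose $L$ such that $\|F(x)\|\le L|x|$ for all $x$, and for large $r$ put
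\[
A_r=Q_{n_r}/n_r,\qquad T_r=\tr(A_{r+1}^{-1}A_r).
\]
Apply Lemma \ref{lem:CR} with $m=n_r$, $n=n_{r+1}$ and $s=\sigma m/n$. Since $\|F(X_m)\|\le Lm$, we get
\[
\sigma\le J_r+L^6\varepsilon_r\sigma^3\qquad\text{for all }\sigma\in[0,T_r].
\]
For large $r$ this inequality is false at $\sigma=J_r+1/r$, because \eqref{eq:BC} then gives $L^6\varepsilon_r\sigma^3\le8L^6r^82^{-r}<1/r$. Consequently there is $r_0$ such that
\begin{equation}\label{eq:T}
T_r<J_r+1/r\qquad\text{for all }r\ge r_0.
\end{equation}

\smallskip
\emph{Step 3: telescoping.}
The matrix $A_{r+1}^{-1}A_r$ is similar to a positive definite one, so its $k$ eigenvalues are positive. Applying $1+\log\lambda\le\lambda$ to each of them gives
\[
k\le T_r+\log\det A_{r+1}-\log\det A_r.
\]
Sum over $r_0\le r\le R$ and use \eqref{eq:T}:
\[
k(R-r_0+1)\le\sum_{r\le R}\Bigl(J_r+\frac1r\Bigr)+\log\det A_{R+1}-\log\det A_{r_0}.
\]
By \eqref{eq:BC}, $\det A_r\le(\tr A_r)^k\le(Lr)^{2k}$ for large $r$. Dividing by $R$ and taking the lower limit, we obtain $k\le Z$.
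\end{proof}

\section{The supercritical percolation cluster}\label{sec:perc}

Fix $d\ge2$ and $p>p_c(d)$. In this section $\rho=0$ and $|x|$ is the $\ell^1$ norm. Let $\P$ be the probability measure whose density with respect to $\P_p$ is $c\,\mathbf 1_{\{0\in\omega\}}\deg_\omega(0)$, where $c$ is a normalizing constant. The next lemma is classical. We include its proof by forward and backward martingales, an argument of Kesten \cite{Ke} and of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:perc}
Under $\P$, simple random walk on $\omega$ is a stationary environment satisfying \eqref{eq:hyp} and \eqref{eq:third}, with $d$ the dimension of the lattice.
\end{lemma}

\begin{proof}
The volume bound holds because $\omega\subset\Z^d$. For a lattice path $\gamma=(x_0,\dots,x_n)$ with $x_0=0$ and $n\ge1$,
\begin{equation}\label{eq:path}
\P\bigl(d\omega,\ (X_0,\dots,X_n)=\gamma\bigr)
=c\,\mathbf 1_{\{\gamma\text{ is a path in }\omega\}}\prod_{0<j<n}\frac1{\deg_\omega(x_j)}\ \P_p(d\omega).
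\end{equation}
The weight on the right is unchanged when the path is reversed, and $\P_p$ is translation invariant. Hence
\[
\bigl(\omega-X_n,\ (X_{n-j}-X_n)_{0\le j\le n}\bigr)
\quad\text{has the same law as}\quad
\bigl(\omega,\ (X_j)_{0\le j\le n}\bigr).
\]
The case $n=1$ gives stationarity.

Let $b(x)=\sum_yP(x,y)(y-x)$, so that $|b|\le1$. Then $M_n=X_n-\sum_{j=0}^{n-1}b(X_j)$ is a martingale with increments bounded by $2$. The Azuma--Hoeffding inequality in each coordinate gives $\E|M_n|^q=O(n^{q/2})$ for $q=2,3$. The same functional of the reversed path is $M_n^*=-X_n-\sum_{j=1}^nb(X_j)$, which therefore has the law of $M_n$. Since
\[
2X_n=M_n-M_n^*+b(X_0)-b(X_n),
\]
we conclude that $\E|X_n|^q=O(n^{q/2})$ for $q=2,3$.
\end{proof}

For the lower bound we use the same earlier result as \cite{BDKY}. The form below is in Biskup and Prescott \cite[Theorems 2.4 and 4.1, and Section 5]{BP}, specialized to conductances in $\{0,1\}$. Its proof does use heat kernel estimates, but it plays no part in our upper bound.

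\begin{theorem}[\cite{SS,BB,MP,BP}]\label{thm:corr}
Almost surely on $\{0\in\omega\}$, there is a map $\varphi\colon\omega\to\R^d$ with harmonic coordinates such that $\max\{|\varphi(x)-x|:x\in\omega,\ |x|\le n\}=o(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
The measure $\P$ has the same null sets as $\P_p(\,\cdot\mid0\in\omega)$. By translation invariance and the countability of $\Z^d$, it is enough to work under $\P$. Lemma \ref{lem:perc} and Theorems \ref{thm:sub} and \ref{thm:dim} show that sublinear harmonic functions are constant and that the dimension is at most $d+1$.

The functions $1,\varphi_1,\dots,\varphi_d$ from Theorem \ref{thm:corr} are harmonic and grow at most linearly. If $\langle v,\varphi\rangle$ is constant, then $\langle v,x\rangle=o(|x|)$ on $\omega$. By Poincar\'e recurrence $\omega$ contains infinitely many points of each coordinate axis, so $v=0$. These $d+1$ functions are therefore linearly independent.

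This proves the theorem for the Euclidean distance. The graph distance $\mathbf d_\omega$ satisfies $\mathbf d_\omega(0,x)\ge|x|$, and Antal and Pisztora \cite{AP} proved that almost surely $\limsup\mathbf d_\omega(0,x)/|x|<\infty$ as $|x|\to\infty$ in $\omega$. So the two distances define the same classes of functions.
\end{proof}

\begin{example}[Invariant conductances]
Let $\nu\ge0$ be any translation-invariant random conductances on the edges of $\Z^d$. Put $\nu(x)=\sum_y\nu(x,y)$, and assume that $\nu(0)$ has finite positive mean. Bias the law by $\nu(0)$ and consider the walk on the cluster of the origin. The weight of a path in \eqref{eq:path} becomes $\prod_{0\le j<n}\nu(x_j,x_{j+1})\big/\prod_{0<j<n}\nu(x_j)$, which is again unchanged by reversal. The proof of Lemma \ref{lem:perc} applies, so the harmonic functions that are $O(1+|x|)$ on this cluster form a space of dimension at most $d+1$. No independence or ellipticity is required. In particular, the bound holds for every translation-invariant bond percolation.
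\end{example}

\section{Open questions}\label{sec:open}

The third moment served only to control the error term in Lemma \ref{lem:CR}.

\begin{question}
Does Theorem \ref{thm:dim} hold under \eqref{eq:hyp} alone?
\end{question}

On the percolation cluster, the dimension is known for every polynomial growth rate \cite{AD}. Step 3 of our proof is specific to linear growth, since it needs $Q_n/n$ to be nearly bounded.

\begin{question}
Can an information inequality also give the sharp dimension bound for harmonic functions of quadratic growth on $\omega$?
\end{question}

\end{document}
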